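\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Loc}{\mathcal{Z}_+}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Order-preserving braids]{Order-Preserving Braids and Positive Zeros\\ of the Alexander Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braid is order-preserving if the link formed by its closure and its axis has a bi-orderable group. We attach to a braid its positive Alexander locus, the set of zeros of the Burau characteristic polynomial in the positive quadrant. We show that the braid is order-preserving whenever every real irreducible factor of this polynomial vanishes somewhere on the locus. For three strands we prove the converse, which classifies the order-preserving $3$-braids. For every $n\geq 3$ we show that a random $n$-braid is order-preserving with probability tending to one.
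\end{abstract}

\maketitle

\section{Introduction}

A group is bi-orderable if it has a total order invariant under multiplication on both sides. The braid group $B_n$ acts on the free group $F_n$, and $\beta\in B_n$ is called \emph{order-preserving} if it preserves some bi-ordering of $F_n$. Equivalently, the group $G_\beta=F_n\rtimes_\beta\Z$ of the link formed by the closure of $\beta$ and the braid axis is bi-orderable \cite{KR}.

Every link group is left-orderable \cite{BRW}, but bi-orderability is much harder to determine. The basic tool for fibered knots is the following.

\begin{theorem}[\cite{PR1,CR}]\label{classical}
Let $K$ be a nontrivial fibered knot. If all roots of its Alexander polynomial are real and positive, then its group is bi-orderable. If its group is bi-orderable, then at least one root is real and positive.
\end{theorem}

For a braid, the corresponding eigenvalues are those of a permutation matrix. They show that pure braids are order-preserving, and they decide no other case. Kin and Rolfsen \cite{KR} raised the problem of determining which braids are order-preserving. They settled it for periodic braids and gave pseudo-Anosov examples of both kinds.

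Three later papers are closest to ours. Johnson, Scherich and Turner \cite{JST} gave an algorithm which halts when a braid is not order-preserving, and showed that no $3$-braid $\sigma_1\sigma_2^{2k+1}$ is order-preserving. Cai, Clay and Rolfsen \cite{CCR} found a sufficient condition which applies to $\sigma_1^2\sigma_2^{-1}$, and so to the magic manifold. Johnson and Le \cite{JL} proved that a braid is order-preserving if all eigenvalues of its reduced Burau matrix are positive in an ordered field of Puiseux series. To our knowledge, the problem has remained open even for three strands, and the answer for a typical braid was unknown for each $n\geq3$.

\subsection{Alexander points}
Our starting point is Gao's work on left-orderability. Building on \cite{CD}, she studied $\mathrm{PSL}_2\R$ representations of knot groups which are hyperbolic on the boundary, and proved the following.

\begin{theorem}[{\cite[Theorem 5.1]{Gao}}]
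Let $M$ be a longitudinally rigid knot exterior in a rational homology sphere. If its Alexander polynomial has a simple positive real root $\xi\neq1$, then the Dehn fillings of $M$ with slopes in some interval $(-a,0]$ or $[0,a)$ have left-orderable fundamental groups.
\end{theorem}

The idea is to regard $\xi$ as a diagonal representation with positive real entries, called an Alexander point, to deform this representation over $\R$, and to read an order off the deformation. The other roots play no role. We apply this idea to bi-orderings. For a braid the Alexander polynomial has two variables, so its zeros form a curve. A single positive point on each component of the curve turns out to be enough, provided that we keep the infinitesimal neighborhoods of that point of all orders.

\subsection{The positive Alexander locus}
Let $B_\beta(t)$ be the reduced Burau matrix of $\beta$, and put
\[
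P_\beta(t,s)=\det(sI-B_\beta(t)).
\]
This is the Alexander polynomial of the closed braid together with its axis, with all strands given the same variable $t$. The \emph{positive Alexander locus} is
\[
\Loc(\beta)=\{(t,s)\in\R_{>0}^2 : P_\beta(t,s)=0\}.
\]
We call it \emph{full} if every irreducible factor of $P_\beta$ in $\R[t^{\pm1},s^{\pm1}]$ vanishes at some point of it.

\begin{customthm}{\ref{criterion}}
If $\Loc(\beta)$ is full, then $\beta$ is order-preserving.
\end{customthm}

\subsection{Main results of this paper}
The first result solves the problem of Kin and Rolfsen for three strands. Write $\Theta=(\sigma_1\sigma_2)^3$ for the full twist.

\begin{customthm}{\ref{three}}
A braid $\beta\in B_3$ is order-preserving if and only if $\Loc(\beta)$ is full. Explicitly, let $e$ be the exponent sum of $\beta$.
\begin{itemize}
\item[(a)] If $\beta$ is pure, it is order-preserving.
\item[(b)] If $\beta$ induces a transposition, it is order-preserving if and only if it is not conjugate to a braid $\Theta^k\sigma_1^j$.
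\item[(c)] If $\beta$ induces a $3$-cycle, it is order-preserving if and only if $\tr B_\beta(t)\geq 2t^{e/2}$ for some $t>0$.
\end{itemize}
In particular, it is decidable whether a $3$-braid is order-preserving.
\end{customthm}

For more strands we do not obtain a classification, but we determine the answer for almost every braid.

\begin{customthm}{\ref{generic}}
Let $n\geq3$, and let $\nu$ be a finitely supported probability measure on $B_n$ whose support generates $B_n$ as a semigroup. Then the product of $\ell$ independent elements with law $\nu$ is order-preserving with probability tending to $1$ as $\ell\to\infty$.
\end{customthm}

\section{Background}

\subsection{Bi-orderings}\label{orders}
Suppose $G=G_0\supset G_1\supset\cdots$ are normal subgroups with trivial intersection, and each $G_k/G_{k+1}$ has a bi-ordering invariant under conjugation by $G$. Then $G$ is bi-ordered by giving $g\in G_k\setminus G_{k+1}$ the sign of its image in $G_k/G_{k+1}$. We call this the lexicographic construction, and we also use it for modules.

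In a bi-ordered group the convex subgroups are totally ordered by inclusion. Let $C(g)$ be the smallest one containing $g$. The next lemma is standard; see \cite{CRbook}.

\begin{lemma}\label{convex}
Let $\Gamma$ be a nontrivial bi-ordered group.
\begin{itemize}
\item[(a)] If $C(h)\subsetneq C(g)$, then $gh$ and $hg$ have the sign of $g$, and $C(gh)=C(hg)=C(g)$.
\item[(b)] If $\Gamma=C(g)$ for some $g$, there is a nonzero homomorphism $f\colon\Gamma\to\R$ such that $f\circ\alpha$ is a positive multiple of $f$ for every order-preserving automorphism $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Say $g>1$. Then $g$ exceeds every element of $C(h)$, and hence so do $gh$ and $hg$. Thus $C(gh)$ and $C(hg)$ contain $h$, and therefore $g$. The reverse inclusions are clear.

(b) The union of the convex subgroups not containing $g$ is the largest proper convex subgroup. Every order-preserving automorphism preserves it, so it is normal. The quotient is Archimedean, and by H\"older's theorem it is an ordered subgroup of $\R$. An order-preserving automorphism of such a group is multiplication by a positive number.
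\end{proof}

\subsection{The Burau representation}\label{burau}
Let $F_n=\langle x_1,\dots,x_n\rangle$. We regard $B_n$ as a subgroup of $\mathrm{Aut}(F_n)$, composed as functions. The generator $\sigma_i$ sends $x_i\mapsto x_ix_{i+1}x_i^{-1}$ and $x_{i+1}\mapsto x_i$, and fixes the other $x_j$.

Let $N$ be the kernel of the map $F_n\to\Z$ sending every $x_i$ to $1$. It is the normal closure of the elements $a_i=x_ix_{i+1}^{-1}$. These form a basis of $N^{\mathrm{ab}}$ over $\Z[t^{\pm1}]$, where $t$ acts as conjugation by any $x_i$. The matrix of $\beta$ in this basis is $B_\beta(t)$. One computes that $B_{\sigma_i}(t)v=v+f_i(v)a_i$, where
\begin{equation}\label{reflection}
f_i(a_{i-1})=t,\qquad f_i(a_i)=-1-t,\qquad f_i(a_{i+1})=1,
\end{equation}
and $f_i(a_j)=0$ otherwise. So $\det B_\beta(t)=(-t)^e$, where $e$ is the exponent sum. The matrix $B_\beta(1)$ depends only on the permutation of $\beta$.

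For $n=3$, putting $q=-t$, we have
\begin{equation}\label{matrices}
B_{\sigma_1}=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
B_{\sigma_2^{-1}}=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix},\qquad B_\Theta=t^3I .
\end{equation}
Setting $q=1$ gives the classical isomorphism $B_3/\langle\Theta\rangle\cong\mathrm{PSL}_2\Z$. Up to conjugation and multiplication by powers of $\Theta$, every $3$-braid is $(\sigma_1\sigma_2)^{\pm1}$, or $\sigma_1\sigma_2\sigma_1$, or a possibly empty product of the letters $\sigma_1$ and $\sigma_2^{-1}$ \cite{Mur}.

\subsection{Products of random matrices}\label{random}
Let $V$ be a Euclidean space of dimension at least $2$. Let $g_\ell=Y_\ell\cdots Y_1$, where the $Y_i\in \mathrm{GL}(V)$ are independent with a common finitely supported law. Assume that the semigroup generated by the support is \emph{strongly irreducible} (it preserves no finite union of proper nonzero subspaces) and \emph{contracting} (some scalar multiples of its elements converge to a matrix of rank one). We use the following results of Furstenberg, Guivarc'h--Raugi and Le Page; see \cite[Part A, Sections III.3, III.4 and V.2]{BL}.

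\begin{itemize}
\item[(R1)] The ratio of the second singular value of $g_\ell$ to the first tends to $0$ in probability.
\item[(R2)] There are probability measures $\eta,\eta^*$ on $\mathbb P(V)$, giving mass zero to every hyperplane, with the following property. For each unit vector $v$, the law of the line through $g_\ell v$ tends to $\eta$, and $\|g_\ell v\|/\|g_\ell\|$ tends in law to $|\langle z,v\rangle|$, where $z$ is a unit vector whose line has law $\eta^*$.
\item[(R3)] Let $\delta$ denote the sine of the angle between two lines. There are $\alpha,C>0$ and $0<\kappa<1$ such that $\mathbb E\,\delta(g_\ell v,g_\ell v')^\alpha\leq C\kappa^\ell\delta(v,v')^\alpha$ for all nonzero $v,v'$ and all $\ell$.
\end{itemize}

\section{Positive Alexander locus}

\subsection{Main property}

\begin{theorem}\label{criterion}
If $\Loc(\beta)$ is full, then $\beta$ is order-preserving.
\end{theorem}

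\begin{definition}
Let $H$ be a free abelian group of finite rank. A positive character is a homomorphism $H\to\R_{>0}$. A finite-dimensional real $H$-module is positive if it has a complete invariant flag on whose successive quotients $H$ acts by positive characters.
\end{definition}

Subquotients and tensor products of positive modules are positive. By the lexicographic construction, a positive module has an $H$-invariant order. We view elements of $\R[H]$ as functions on the set of positive characters.

In the next lemma, the passage from the abelianization to the lower central series follows Perron and Rolfsen \cite{PR1,PR2}. It was applied to infinitely generated subgroups of $F_n$ in \cite{CCR,JL}. What we add is the use of infinitesimal neighborhoods of finitely many points.

\begin{lemma}\label{jets}
Let $N$ be a free normal subgroup of a group $G$. Suppose that $H=G/N$ is free abelian of finite rank and that $A=N^{\mathrm{ab}}\otimes\R$ is finitely generated over $\R[H]$. Suppose there is a finite nonempty set $Z$ of positive characters such that every element of $\R[H]$ which vanishes nowhere on $Z$ acts injectively on $A$. Then $G$ is bi-orderable.
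\end{lemma}

\begin{proof}
Let $J\subset\R[H]$ be the ideal of elements vanishing on $Z$. Each $A/J^jA$ is finite-dimensional, and its composition factors are characters in $Z$. So it is positive. By Krull's intersection theorem, $\bigcap_jJ^jA$ is annihilated by an element of $1+J$. Such an element acts injectively, so $\bigcap_jJ^jA=0$.

Fix $k\geq1$. Let $K_j$ be the kernel of $A^{\otimes k}\to(A/J^jA)^{\otimes k}$, where tensor products are over $\R$ and $H$ acts diagonally. Any tensor lies in $W^{\otimes k}$ for some finite-dimensional subspace $W\subset A$, and $W$ injects into $A/J^jA$ for large $j$. Hence $\bigcap_jK_j=0$. Each $K_j/K_{j+1}$ is a submodule of $(A/J^{j+1}A)^{\otimes k}$, so it is positive. Therefore $K_0=A^{\otimes k}$ has an $H$-invariant order.

Let $\gamma_kN$ be the lower central series of $N$. Since $N$ is free, $\bigcap_k\gamma_kN=1$, and $\gamma_kN/\gamma_{k+1}N$ embeds in $A^{\otimes k}$, equivariantly for all automorphisms of $N$ \cite[Chapter 5]{MKS}. So each of these quotients has an order invariant under conjugation by $G$. Choose any order on $H$, and apply the lexicographic construction to $G\supset N\supset\gamma_2N\supset\cdots$.
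\end{proof}

\begin{lemma}\label{coprime}
Let $D$ be a matrix with $k$ columns over a unique factorization domain, and suppose the greatest common divisor $\Delta$ of its $k\times k$ minors is nonzero. Then every nonzero $g$ coprime to $\Delta$ acts injectively on the cokernel of $D$.
\end{lemma}

\begin{proof}
Suppose $gv=Dw$. By Cramer's rule, $g$ divides $dw$ for every $k\times k$ minor $d$. So $g$ divides $\Delta w$, and hence $w=gw'$. Then $v=Dw'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The subgroup $N$ of Section \ref{burau} is free and normal in $G_\beta$. The quotient is $\Z^2$, generated by $t$ and by the element $s$ which acts as $\beta$. The module $A$ is the cokernel of $sI-B_\beta(t)$ over $\R[t^{\pm1},s^{\pm1}]$. Let $Z$ consist of one positive zero of each irreducible factor of $P_\beta$. An element which vanishes nowhere on $Z$ is coprime to $P_\beta$. Now apply Lemmas \ref{coprime} and \ref{jets}.
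\end{proof}

\subsection{Other properties}
As a polynomial in $s$, $P_\beta$ is monic and its constant term is a unit of $\R[t^{\pm1}]$. We normalize its irreducible factors to have the same two properties. Each then has positive degree in $s$, and at $t=t_0$ its roots are eigenvalues of $B_\beta(t_0)$. This proves the following.

\begin{lemma}\label{onepoint}
If all eigenvalues of $B_\beta(t_0)$ are real and positive for a single $t_0>0$, then $\Loc(\beta)$ is full.
\end{lemma}

Taking $t_0=1$ recovers the case of pure braids, and taking $t_0$ near $0$ recovers the criterion of \cite{JL}. Our argument also extends the first half of Theorem \ref{classical} to several variables.

\begin{theorem}\label{links}
Let $L\subset S^3$ be a link with $r\geq2$ components whose exterior fibers over the circle. If every irreducible factor of $\Delta_L$ in $\R[t_1^{\pm1},\dots,t_r^{\pm1}]$ has a zero in $\R_{>0}^r$, then the group of $L$ is bi-orderable.
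\end{theorem}

\begin{proof}
The commutator subgroup $N$ lies in the group of the fiber, so it is free. The module $A$ embeds in the cokernel of the Alexander matrix of a presentation of deficiency one. The greatest common divisor of the maximal minors of this matrix is $\Delta_L$, which is nonzero because the exterior fibers. Let $Z$ consist of the trivial character and one positive zero of each factor, and argue as before.
\end{proof}

\section{Examples}
We illustrate Theorems \ref{criterion} and \ref{three}. Nothing in this section is used later.

\subsection{The braids $\sigma_1\sigma_2^{-r}$}
Let $r\geq1$. These braids are pseudo-Anosov, and \eqref{matrices} gives
\[
\tr B_{\sigma_1\sigma_2^{-r}}(t)=\frac{(-t)^{-r}-t^2}{1+t}.
\]
For odd $r$ this is negative for all $t>0$, so the braid is not order-preserving, in agreement with \cite{JST}. For every even $r$ the braid is order-preserving by Theorem \ref{three}(b). In that case the Burau matrix has a negative eigenvalue for every $t>0$.

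\subsection{Isolated Alexander points}
Let $\gamma=\sigma_1\sigma_2^{-1}$. Then $B_\gamma(t)$ has determinant $1$ and trace $1-t-t^{-1}$. As $t$ runs over $\R_{>0}$, the eigenvalues are either negative or equal to $e^{\pm i\theta}$, and every $\theta\in[2\pi/3,\pi]$ occurs. For $|k|\geq2$ this interval contains a multiple of $2\pi/k$. So $\gamma^k$ is order-preserving if and only if $k\neq\pm1$.

For $k=5$ the locus consists of just two points, those with $\theta=4\pi/5$. There is no arc of positive eigenvalues, and the order comes entirely from the infinitesimal neighborhoods of an isolated point.

\section{Braids on three strands}

\begin{theorem}\label{three}
A braid $\beta\in B_3$ is order-preserving if and only if $\Loc(\beta)$ is full. Explicitly, let $e$ be the exponent sum of $\beta$.
\begin{itemize}
\item[(a)] If $\beta$ is pure, it is order-preserving.
\item[(b)] If $\beta$ induces a transposition, it is order-preserving if and only if it is not conjugate to a braid $\Theta^k\sigma_1^j$.
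\item[(c)] If $\beta$ induces a $3$-cycle, it is order-preserving if and only if $\tr B_\beta(t)\geq 2t^{e/2}$ for some $t>0$.
\end{itemize}
In particular, it is decidable whether a $3$-braid is order-preserving.
\end{theorem}

We have to produce a point of $\Loc(\beta)$ from an invariant order. If $N$ has a largest proper convex subgroup, this is the argument of Clay and Rolfsen \cite{CR}. But $N$ is infinitely generated and may have none. The next lemma covers both possibilities.

\begin{lemma}\label{necessity}
Let $w$ be a nonempty product of $p$ letters $\sigma_1$ and $r$ letters $\sigma_2^{-1}$, with $p+r$ even. If $w$ is order-preserving, then $\Loc(w)\neq\emptyset$.
\end{lemma}

\begin{proof}
Restrict a $w$-invariant bi-ordering of $F_3$ to $N$. All convex subgroups below are convex subgroups of $N$. Conjugation by $F_3$ preserves the order of $N$.

Suppose first that $N=C(g)$ for some $g$. Lemma \ref{convex}(b) gives a nonzero homomorphism $f\colon N\to\R$ which is multiplied by some $t_0>0$ under conjugation by $x_1$, and by some $s_0>0$ under $w$. Then $(f(a_1),f(a_2))$ is a left eigenvector of $B_w(t_0)$ with eigenvalue $s_0$, and we are done. From now on assume that
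\begin{equation}\label{notop}
N\neq C(g)\quad\text{for every }g\in N.
\end{equation}
We will show that $p$ and $r$ are both even.

\smallskip
\emph{Step 1: a sequence of bases.} Apply the successive prefixes of the infinite word $www\cdots$ to $(x_1,x_2,x_3)$. This gives bases $T_0,T_1,\dots$ of $F_3$ with $T_{i+p+r}=w(T_i)$. The letters $\sigma_1$ and $\sigma_2^{-1}$ change the current basis by the respective moves
\[
\mathsf L\colon(x,y,z)\mapsto(xyx^{-1},x,z),\qquad
\mathsf R\colon(x,y,z)\mapsto(x,z,z^{-1}yz).
\]
For a basis $(x,y,z)$ in the sequence, put $a=xy^{-1}$ and $b=yz^{-1}$. Their normal closure in $F_3$ is $N$. The moves become
\begin{equation}\label{moves}
\mathsf L\colon(a,b)\mapsto(xa^{-1}x^{-1},\,ab),\qquad
\mathsf R\colon(a,b)\mapsto(ab,\,y^{-1}b^{-1}y).
\end{equation}
Since $w$ preserves the order, the signs of $a$ and $b$ repeat after $p+r$ moves.

\smallskip
\emph{Step 2: the direction of conjugation.} Let $C$ be the larger of $C(a)$ and $C(b)$. Since $a,b\in C$, we have
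\[
x^{-1}Cx=y^{-1}Cy=z^{-1}Cz .
\]
Put $C_j=x^jCx^{-j}$ for $j\in\Z$. These subgroups form a chain. Their union contains $a,b$ and is normalized by $x$, so it is normal in $F_3$ and equals $N$. By \eqref{notop}, no $C_j$ equals $N$. So $C_j$ is either strictly increasing or strictly decreasing in $j$. Call the basis \emph{ascending} or \emph{descending} accordingly.

All the $T_i$ are of the same kind. Suppose instead that $(x,y,z)$ is ascending and that $(x',y',z')$, with subgroup $C'$, is descending. Write $x'=gx$ with $g\in N$. Choose $j$ so large that $g\in C_j$ and $C'\subset C_j$. Then $x'^{-1}C_jx'=C_{j-1}\subset C_j$. Hence $x'^{-i}C'x'^i\subset C_j$ for all $i\geq0$. These subgroups exhaust $N$, so $N=C_j$, a contradiction.

Suppose all the $T_i$ are descending. Replace each $(x,y,z)$ by $(z^{-1},y^{-1},x^{-1})$. This exchanges the moves $\mathsf L$ and $\mathsf R$, replaces $(a,b)$ by $(y^{-1}by,y^{-1}ay)$, and makes every basis ascending. The signs are still periodic. Our claim is symmetric in $p$ and $r$, so in Step 3 we may assume that every basis is ascending:
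\begin{equation}\label{ascending}
y^{-1}Cy\subsetneq C\subsetneq xCx^{-1}.
\end{equation}

\smallskip
\emph{Step 3: counting sign changes.} Let $(a',b')$ denote the pair after a move.

\textbf{Case 1:} $C(a)\supseteq C(b)$ just before some move $\mathsf L$.

By \eqref{moves} and \eqref{ascending}, $C(a')=xCx^{-1}\supsetneq C\supseteq C(b')$. The condition $C(a)\supsetneq C(b)$ then holds forever. Indeed, we have just seen that $\mathsf L$ preserves it. Under $\mathsf R$, Lemma \ref{convex}(a) gives $C(a')=C$, while $C(b')\subseteq y^{-1}Cy\subsetneq C$. From this time on, each $\mathsf R$ preserves the sign of $a$ and each $\mathsf L$ reverses it. So $p$ is even.

\textbf{Case 2:} $C(a)\subsetneq C(b)$ just before every move $\mathsf L$.

Then each $\mathsf L$ preserves the sign of $b$ by Lemma \ref{convex}(a), and each $\mathsf R$ reverses it. So $r$ is even.

Since $p+r$ is even, in either case both $p$ and $r$ are even.

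\smallskip
\emph{Step 4: a positive eigenvalue.} By \eqref{matrices}, $\tr B_w$ is a Laurent polynomial in $q=-t$ of top degree $p$, with nonnegative coefficients. Also $\det B_w=t^{p-r}$. Since $p$ is even and $p>(p-r)/2$, we have $\tr B_w(t)>2t^{(p-r)/2}$ for large $t$. For such $t$ both eigenvalues are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The automorphism $\sigma_1\sigma_2$ sends $x_i$ to $x_1x_{i+1}x_1^{-1}$, with indices modulo $3$. So it is an automorphism of order $3$ followed by an inner automorphism, and $\Theta$ is inner. Thus being order-preserving is unchanged by conjugation in $B_3$ and by multiplication by $\Theta$. By \eqref{matrices}, the same holds for $\Loc(\beta)$ being full, or being nonempty.

(a) Here $B_\beta(1)=I$. Apply Lemma \ref{onepoint} and Theorem \ref{criterion}.

(b) Here $e$ is odd. For $t>0$ the matrix $B_\beta(t)$ has negative determinant, so it has a positive eigenvalue. If $P_\beta$ is irreducible, then $\Loc(\beta)$ is full and $\beta$ is order-preserving.

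Otherwise $P_\beta=(s-u_1)(s-u_2)$ with $u_1u_2=-t^e$, so the $u_i$ are monomials. The eigenvalues at $t=1$ are $1$ and $-1$. Hence
\[
P_\beta=(s-t^d)(s+t^{e-d})
\]
for some $d$, and $\Loc(\beta)$ is not full. At $t=-1$ both eigenvalues equal $(-1)^d$. So the image of $\beta$ in $\mathrm{PSL}_2\Z$ has trace $\pm2$, and $\beta$ is conjugate to some $\Theta^k\sigma_1^j$, necessarily with $j$ odd. Finally, no such braid is order-preserving, because it sends $a_1$ to a conjugate of $a_1^{-1}$.

(c) Here $e$ is even and $\det B_\beta(t)=t^e>0$. If one eigenvalue is positive then both are, and this happens exactly when $\tr B_\beta(t)\geq2t^{e/2}$. By Lemma \ref{onepoint}, the condition in (c) is equivalent both to $\Loc(\beta)$ being nonempty and to its being full. It is sufficient by Theorem \ref{criterion}.

Conversely, let $\beta$ be order-preserving. A nontrivial automorphism of finite order preserves no total order, so $(\sigma_1\sigma_2)^{\pm1}$ are not order-preserving. By the normal forms of Section \ref{burau}, we may therefore take $\beta$ to be a word as in Lemma \ref{necessity}. Then $\Loc(\beta)\neq\emptyset$.

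The condition in (b) says that $\tr B_\beta(-1)\neq\pm2$, and the condition in (c) can be tested by Sturm's theorem. This proves decidability.
\end{proof}

\section{Random braids}

\begin{theorem}\label{generic}
Let $n\geq3$, and let $\nu$ be a finitely supported probability measure on $B_n$ whose support generates $B_n$ as a semigroup. Then the product of $\ell$ independent elements with law $\nu$ is order-preserving with probability tending to $1$ as $\ell\to\infty$.
\end{theorem}

Put $m=n-1$. We evaluate the Burau matrix at many values of $t$ and show that the signs of its eigenvalues become independent. Two particular sign patterns will suffice. Say that a real $m\times m$ matrix has \emph{type} $(\epsilon_1,\dots,\epsilon_{m-1})\in\{\pm\}^{m-1}$ if its eigenvalues are real, satisfy $|\lambda_1|>\dots>|\lambda_m|$, and $\lambda_1\cdots\lambda_j$ has sign $\epsilon_j$ for each $j<m$.

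\begin{lemma}\label{types}
Let $t',t''>1$. If $B_\beta(t')$ has type $(+,\dots,+)$ and $B_\beta(t'')$ has type $(-,\dots,-)$, then $\Loc(\beta)$ is full.
\end{lemma}

\begin{proof}
If the exponent sum $e$ is even, all eigenvalues at $t'$ are positive, and Lemma \ref{onepoint} applies. Suppose $e$ is odd. Then the only negative eigenvalue at $t'$ is $\lambda_m$, and the only negative eigenvalue at $t''$ is $\lambda_1$. A factor of $P_\beta$ with no positive zero must therefore be linear in $s$, of the form $s+ct^d$ with $c>0$. Since $B_\beta(1)$ has finite order, $c=1$. The geometric mean of the $|\lambda_j|$ is $t^{e/m}$. So at $t'$ we get $d<e/m$, and at $t''$ we get $d>e/m$, a contradiction.
\end{proof}

\begin{lemma}\label{dense}
For every $k$ there are $t_1,\dots,t_k>1$ with the following property. Put $\rho_i(\beta)=|\det B_\beta(t_i)|^{-1/m}B_\beta(t_i)$ and $\rho=(\rho_1,\dots,\rho_k)$. Then the closure of $\rho(B_n)$ contains $(\mathrm{SL}_m\R)^k$.
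\end{lemma}

\begin{proof}
Take the $t_i$ multiplicatively independent. We first show that the image of $\beta\mapsto(B_\beta(t_i))_i$ is Zariski dense in $(\mathrm{GL}_m)^k$.

By \eqref{reflection}, $B_{\sigma_j}(t)=I-(1+t)p_j(t)$, where $p_j(t)$ is a projection of rank one onto the line through $a_j$. The powers of $(-t_1,\dots,-t_k)$ are Zariski dense in the $k$-dimensional algebraic torus. So the Lie algebra of the Zariski closure contains $p_j(t_i)$, placed in the $i$th factor alone. It suffices to show that for $t>0$ the $p_j=p_j(t)$ generate the Lie algebra $\mathfrak{gl}_m$.

Let $\mathfrak g$ be the Lie algebra they generate. We have $\det(f_i(a_j))=\pm(1+t+\dots+t^m)\neq0$. So some $f_j$ is nonzero on any given nonzero invariant subspace. That subspace then contains $a_j$, and by \eqref{reflection} it contains all the $a_i$. Thus $\mathfrak g$ acts irreducibly.

Let $U$ and $W$ be the image and kernel of $p_1$. The eigenspaces of $\operatorname{ad}p_1$ split $\mathfrak g$ into a block diagonal part and parts $\mathfrak g_-\subset\mathrm{Hom}(U,W)$ and $\mathfrak g_+\subset\mathrm{Hom}(W,U)$. The subspace $U+\mathfrak g_-U$ is invariant, so $\mathfrak g_-=\mathrm{Hom}(U,W)$. Dually, $\mathfrak g_+=\mathrm{Hom}(W,U)$. Together with $p_1$ these generate $\mathfrak{gl}_m$, which proves Zariski density.

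It follows that the Lie algebra of the closure of $\rho(B_n)$ is an ideal of $(\mathfrak{sl}_m\R)^k$, and so is a sum of factors. Suppose it omits a nonempty set $E$ of factors. Then the projection of $\rho(B_n)$ to the factors in $E$ is discrete. By Zassenhaus's lemma \cite[Chapter VIII]{Rag}, a Lie group has a neighborhood of the identity such that every discrete subgroup generated by elements of that neighborhood is nilpotent. The pure braid group is finitely generated and maps to $I$ at $t=1$. If the $t_i$ are close enough to $1$, depending only on $n$ and $k$, its image in $(\mathrm{SL}_m\R)^E$ is therefore nilpotent. It has finite index in $B_n$ and $m\geq2$, so this contradicts Zariski density.
\end{proof}

Fix such $t_1,\dots,t_k$. For $1\leq i\leq k$ and $1\leq j<m$ put $\rho_{ij}=\Lambda^j\rho_i$. By Lemma \ref{dense}, each $\rho_{ij}$ satisfies the hypotheses of Section \ref{random}.

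Let $X$ be the compact space of tuples $(v_{ij})$ with $v_{ij}=u_{i1}\wedge\dots\wedge u_{ij}$, where $(u_{i1},\dots,u_{im})$ is an orthonormal basis of $\R^m$ for each $i$. A braid acts on $X$ by applying the $\rho_{ij}$ and rescaling to unit length. The group $(\mathrm{SL}_m\R)^k$ acts transitively in the same way. Changing the sign of any one coordinate $v_{ij}$ preserves $X$ and commutes with these actions.

Write $\beta_\ell$ for the random product of length $\ell$. The next lemma is an instance of the theory of Guivarc'h and Raugi \cite{GR}. We include a proof.

\begin{lemma}\label{signs}
There is a probability measure on $X$, invariant under all sign changes of coordinates, to which the law of $\beta_\ell v$ converges for every $v\in X$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $\nu$. For a continuous real function $\psi$ on $X$, put $\mathcal M\psi(v)=\sum_{\beta\in S}\nu(\beta)\psi(\beta v)$.

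We claim that the functions $\mathcal M^\ell\psi$ are equicontinuous. Fix a small $\theta>0$, and apply the same random elements successively to two nearby points of $X$. By (R3) and Markov's inequality, summed over $\ell$, the lines spanned by corresponding coordinates stay within $\theta$ of each other at all times, with probability tending to $1$ as the initial distance tends to $0$. The finitely many elements of $S$ are Lipschitz on the unit spheres. So if $\theta$ is small, two nearby unit vectors cannot become nearly antipodal in one step. Hence the vectors themselves stay close, and the claim follows.

Choose $d\geq1$ with $1\in S^d$. The sets $S^{dj}$ increase with $j$, and their union is a subgroup of finite index in $B_n$. The closure of its image still contains the connected group $(\mathrm{SL}_m\R)^k$, so all its orbits in $X$ are dense. By compactness, given $\varepsilon>0$, the set $S^{dj}v$ is $\varepsilon$-dense for all $v$ once $j$ is large.

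The numbers $\max\mathcal M^\ell\psi$ decrease to a limit $c(\psi)$. Let $\varphi$ be a uniform limit of a subsequence of $\mathcal M^\ell\psi$. Then $\max\mathcal M^j\varphi=c(\psi)$ for every $j\geq0$. So for each $j$ there is $v$ such that $\varphi=c(\psi)$ on $S^{dj}v$. Hence $\varphi$ is the constant $c(\psi)$. By the Arzel\`a--Ascoli theorem, $\mathcal M^\ell\psi\to c(\psi)$ uniformly. The functional $c$ is the required measure. It is invariant under sign changes because these commute with $\mathcal M$.
\end{proof}

\begin{lemma}\label{uniform}
With probability tending to $1$, each $B_{\beta_\ell}(t_i)$ has a type. The joint law of the $k$ types tends to the uniform law on $\{\pm\}^{k(m-1)}$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By compactness, a measure on projective space which vanishes on hyperplanes gives uniformly small mass to their thin neighborhoods. So by (R2) there is $c\in(0,1)$ with the following property. For any unit vectors $v_{ij},v'_{ij}$, and for all sufficiently large $\ell$, the inequalities
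\begin{equation}\label{coefficient}
|\langle\rho_{ij}(\beta_\ell)v_{ij},v'_{ij}\rangle|\geq c\,\|\rho_{ij}(\beta_\ell)\|
\end{equation}
hold simultaneously with probability at least $1-\varepsilon$.

Write $\beta_\ell=ug$, where $u$ and $g$ are independent products of lengths $\ell_0$ and $\ell-\ell_0$. The singular value decompositions of the $\rho_i(u)$ give points $(v_{ij}),(v'_{ij})\in X$, depending only on $u$, such that
\[
\frac{\rho_{ij}(u)}{\|\rho_{ij}(u)\|}=v_{ij}\langle\,\cdot\,,v'_{ij}\rangle+E_{ij},
\]
where $\|E_{ij}\|$ is the ratio of the second singular value of $\rho_{ij}(u)$ to the first. By (R1) we can fix $\ell_0$ so that, with probability at least $1-\varepsilon$, all $\|E_{ij}\|$ are below $c/2^{m+1}$. Put $c_{ij}=\tr\rho_{ij}(ug)$. Since $\dim\Lambda^j\R^m\leq2^m$, on this event
\[
\left|\frac{c_{ij}}{\|\rho_{ij}(u)\|}-\langle\rho_{ij}(g)v_{ij},v'_{ij}\rangle\right|\leq\frac c2\,\|\rho_{ij}(g)\| .
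\]
There are only finitely many values of $u$. For each of them apply \eqref{coefficient} to $g$. We find that for large $\ell$, outside an event of probability $2\varepsilon$, each $c_{ij}$ has the sign of $\langle\rho_{ij}(g)v_{ij},v'_{ij}\rangle$, and
\begin{equation}\label{size}
\tfrac c2\,\|\rho_{ij}(\beta_\ell)\|\leq|c_{ij}|\leq2^m\|\rho_{ij}(\beta_\ell)\| .
\end{equation}
By Lemma \ref{signs}, the joint law of the signs of these inner products tends to the uniform law. Here we use (R2) again, to see that the limiting measure gives mass zero to the set where one of them vanishes.

It remains to pass from traces to eigenvalues. Fix $i$, and let $d_1\geq\dots\geq d_m$ be the singular values of $\rho_i(\beta_\ell)$. Its characteristic polynomial is
\[
\sum_{j=0}^m(-1)^jc_{ij}s^{m-j},\qquad c_{i0}=1,\quad c_{im}=\pm1 .
\]
By \eqref{size}, $|c_{ij}|$ is within a fixed factor of $d_1\cdots d_j$. By (R1) applied to $\rho_{ij}$, each ratio $d_j/d_{j+1}$ tends to infinity in probability. Put $r_j=\sqrt{d_jd_{j+1}}$ for $0<j<m$, and take $r_0$ very large and $r_m>0$ very small. Once the ratios are large, the $j$th term exceeds the sum of all the others in absolute value at $s=\pm r_j$. By the intermediate value theorem there is a real root $\lambda_j$ with $r_j<|\lambda_j|<r_{j-1}$ and with the sign of $c_{ij}/c_{i,j-1}$. This accounts for all $m$ roots.

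So $\rho_i(\beta_\ell)$, and hence $B_{\beta_\ell}(t_i)$, has a type, given by the signs of $c_{i1},\dots,c_{i,m-1}$. Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $k$. By Lemma \ref{types} and Theorem \ref{criterion}, $\beta_\ell$ is order-preserving whenever both $(+,\dots,+)$ and $(-,\dots,-)$ occur among the types of the $B_{\beta_\ell}(t_i)$. By Lemma \ref{uniform},
\[
\limsup_{\ell\to\infty}\,\Prob(\beta_\ell\text{ is not order-preserving})\leq2\,(1-2^{1-m})^k .
\]
Now let $k\to\infty$.
\end{proof}

\section{Unsolved Problems}
\begin{enumerate}
\item[1)] Must an order-preserving braid on $n\geq4$ strands have $\Loc(\beta)\neq\emptyset$? The first paragraph of the proof of Lemma \ref{necessity} works for every $n$, but the treatment of orders satisfying \eqref{notop} uses $n=3$. A positive answer would classify the order-preserving braids for which $P_\beta$ is irreducible over $\R$.
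\item[2)] Is it decidable whether a braid on $n\geq4$ strands is order-preserving?
\item[3)] The proof of Theorem \ref{generic} gives no rate. Does the probability of failure decay exponentially in $\ell$?
\end{enumerate}

\end{document}
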